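\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Red}{\mathrm{Red}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\supp}{\mathrm{supp}}
\renewcommand{\div}{\mathrm{div}}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Reduced Divisors and Faithful Embeddings of Tropical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini proved that the reduced divisor map of a complete linear system on a tropical curve is integral affine. We consider an arbitrary, possibly incomplete, linear system of degree $d$ and rank $r$, and prove that this map is an integral affine isomorphism onto its image whenever $d<2r$. It is then bi-Lipschitz for the effective resistance, with sharp constants $2r-d$ and $d$. In any degree, the map is such an isomorphism unless there is an effective divisor $Z$ of degree two such that $aZ$ imposes at most $a$ conditions on the system for all $a\le r$. As an application, every line bundle of degree at least $2g+1$ on a curve of genus $g$ over a non-Archimedean field faithfully tropicalizes every skeleton. This improves the bound $3g-1$ of Kawaguchi and Yamaki, and answers their question on the optimal degree. The canonical bundle has the same property if the skeleton has gonality at least three. For Brill--Noether general skeleta, the optimal bound is $g+\lfloor\sqrt{4g+1}\rfloor$.
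\end{abstract}

\maketitle

\section{Introduction}

A divisor $D$ of non-negative rank on a tropical curve $\Gamma$ has one reduced representative $D_P$ for each base point $P$. The main theorem of Amini's paper \cite[Theorem 3]{Ami13} says that the map $\Red:\Gamma\to|D|$, $P\mapsto D_P$, is integral affine. The purpose of this paper is to show that, under a numerical condition, $\Red$ is an integral affine \emph{isomorphism} onto its image, and that this holds for all linear systems, complete or not. We call such a map faithful. After recalling the necessary background, we prove in Section~\ref{sec:red} that $\Red$ is faithful for every linear system of degree $d$ and rank $r$ with $d<2r$. The same statement, Theorem~\ref{thm:main}, gives sharp bounds on the metric distortion of $\Red$, and shows that in any degree a failure of faithfulness produces a sequence of divisors of unexpectedly large rank. In Section~\ref{sec:special} we derive criteria in terms of the gonality and the Brill--Noether theory of $\Gamma$, and a characterization of hyperelliptic tropical curves. In Section~\ref{sec:alg} we apply these criteria to algebraic curves over non-Archimedean fields. Sections of a line bundle of degree at least $2g+1$ faithfully tropicalize every skeleton, and degree $g+\lfloor\sqrt{4g+1}\rfloor$ is enough for Brill--Noether general skeleta. Section~\ref{sec:sharp} shows that both bounds are optimal in every genus $g\geq2$.

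The reduced divisor map has been extended to metrized complexes by Amini and Baker \cite{AB15}, to incomplete linear systems by Luo \cite{Luo13,Luo18}, and to combinatorial limit linear series by Amini and Gierczak \cite{AG22}. For complete systems, it is injective when $d\ge 2g+1$, and for the canonical divisor of a non-hyperelliptic tropical curve \cite[Section 3]{Ami13}, see also \cite{HMY12}. These injectivity results do not apply to tropicalizations of algebraic linear series, which are usually incomplete. For those, Kawaguchi and Yamaki proved that degree $3g-1$ suffices for a faithful tropicalization when $g\geq2$ \cite[Theorem 1.2]{KY21}. They asked for the optimal bound \cite[Question 1.4]{KY21} and determined it for $g\le2$. To our knowledge, their bound has not been improved before. Theorems~\ref{thm:alg} and~\ref{thm:sharp} show that the answer is $2g+1$.

\subsection{Tropical curves and linear systems}
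A tropical curve $\Gamma$ is here a compact connected metric graph which is not a point. Its genus is its first Betti number. We write $T_P$ for the set of tangent directions at $P\in\Gamma$, and $\partial_uf$ for the outgoing slope of a function $f$ along $u\in T_P$. For a continuous piecewise affine function $f$, put
\[\div(f)=\sum_{P\in\Gamma}\Bigl(\sum_{u\in T_P}\partial_uf\Bigr)(P).\]
Such a function is \emph{rational} if its slopes are integers. For a divisor $D$ of degree $d$, let $R(D)$ be the set of rational functions $f$ with $D+\div(f)\ge0$, and let $|D|$ be the set of these effective divisors, viewed in the symmetric product $\Gamma^{(d)}$.

We use the following standard facts \cite{GK08,HMY12,Dup25}. The set $R(D)$ is stable under taking the maximum of two functions and under adding real constants. It is finitely generated for these operations, and closed under uniform limits. The set $|D|$ is compact, and $f\mapsto D+\div(f)$ is a homeomorphism from $R(D)/\R$, with the uniform topology, to $|D|$.

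A \emph{linear system} of degree $d$ is a non-empty subset $M\subset R(D)$ which is stable under maxima, addition of constants and uniform limits. It need not be finitely generated. We denote its image in $|D|$ by $|M|$. For an effective divisor $E$, the set
\[M(-E):=M\cap R(D-E)\]
is either empty or a linear system in $R(D-E)$. The \emph{rank} $r(M)$ is the largest integer $r$ such that $M(-E)\neq\emptyset$ for all effective $E$ of degree $r$, and $r(\emptyset)=-1$. Thus $r(R(D))$ is the usual rank $r(D)$, and
\[r(M)\le r(D),\qquad r(M(-E))\ge r(M)-\deg(E).\]
Since $|M|$ is compact, the condition $M(-E)\ne\emptyset$ is closed in $E$.

The \emph{gonality} $\gon(\Gamma)$ is the least degree of a divisor of positive rank. A tropical curve of genus $g\geq 2$ is \emph{hyperelliptic} if its gonality is two. A tropical curve of genus $g$ is \emph{Brill--Noether general} if $(r+1)(g-d+r)\le g$ whenever it carries a divisor of degree $d$ and rank at least $r\ge0$. Such curves exist in every genus \cite{CDPR12}.

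\subsection{Reduced divisors}
A divisor $E$ which is effective outside $P$ is \emph{$P$-reduced} if every non-empty closed connected set $X\not\ni P$ has a boundary point $v$ at which more than $E(v)$ directions leave $X$. For complete systems, the next lemma describes this divisor \cite[Section 5.1]{Ami13}. In general it serves as the definition, as in \cite{Ami14,AG22}.

\begin{lemma}\label{lem:reduced}
Let $M\subset R(D)$ be a linear system and $P\in\Gamma$. Among the elements of $M$ which vanish at $P$, there is a largest one, $f_P$. For every $h\in M$, the function $h-f_P$ attains its maximum at $P$. The divisor $D_P:=D+\div(f_P)$ satisfies $D_P(P)\ge r(M)$.
\end{lemma}

\begin{proof}
The set $\{f\in M: f(P)=0\}$ is compact and stable under maxima. An element which maximizes $\int_\Gamma f$ is therefore its largest element. For $h\in M$ we get $h-h(P)\le f_P$, which is the second assertion. Hence $\partial_u(f_P-h)\ge0$ for all $u\in T_P$. Moreover,
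\begin{equation}\label{eq:coeff}
D_P(P)=\bigl(D+\div(h)\bigr)(P)+\sum_{u\in T_P}\partial_u(f_P-h).
\end{equation}
The last assertion follows by choosing $h$ with $D+\div(h)\ge r(M)\,(P)$.
\end{proof}

We call $D_P$ the $P$-reduced divisor of $M$, and define $\Red:\Gamma\to|M|$ by $\Red(P)=D_P$.

\section{The Map $\Red$ From $\Gamma$ to an Arbitrary Linear System}\label{sec:red}

\subsection{Integral affine coordinates and distances on $|M|$}
We use the coordinates of \cite[Section 5.3]{Ami13}, which make sense on every linear system $M$. For $f,h\in M$, put $\theta_h(f)=\max_\Gamma(h-f)$. A finite family $\F=(h_0,\dots,h_N)$ in $M$ defines a map
\[\Theta_\F:|M|\to\R^N,\qquad D+\div(f)\mapsto\bigl(\theta_{h_i}(f)-\theta_{h_0}(f)\bigr)_{i=1}^N.\]
These maps separate the points of $|M|$, because $f=\max_{h\in M}(h-\theta_h(f))$. Lemma~\ref{lem:reduced} gives $\theta_h(f_P)=h(P)$, so that
\begin{equation}\label{eq:phi}
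\Theta_\F\circ\Red=\phi_\F,\qquad\text{where }\ \phi_\F:=(h_1-h_0,\dots,h_N-h_0):\Gamma\to\R^N.
\end{equation}

\begin{definition}
The map $\Red$ is \emph{faithful} if, for some finite family $\F$ in $M$, the map $\Theta_\F\circ\Red$ is injective and all its slope vectors are primitive in $\Z^N$.
\end{definition}

In these coordinates, a faithful map is an integral affine isomorphism onto its image, and an isometry for the lattice length. If $\F\subset\F'$, then $\phi_\F$ is the composition of $\phi_{\F'}$ with an integral linear map. So injectivity and primitivity, on any part of $\Gamma$, persist when the family is enlarged.

Following \cite{Luo13}, we define the distance between $E=D+\div(f)$ and $E'=D+\div(f')$ by
\[\delta(E,E')=\max_\Gamma(f-f')-\min_\Gamma(f-f').\]
On $\Gamma$ we use the effective resistance. For $P,Q\in\Gamma$, there is a unique continuous piecewise affine function $j$ with $\div(j)=(Q)-(P)$ and $j(Q)=0$. One sets $\res(P,Q)=j(P)$. By the maximum principle, $0\le j\le\res(P,Q)$.

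\subsection{The reduced divisor map}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $M\subset R(D)$ be a linear system of degree $d$ and rank at least $r\geq0$ on a tropical curve $\Gamma$.
\begin{enumerate}
\item The map $\Red$ is integral affine in all the coordinates $\Theta_\F$. If $M$ is finitely generated, it is also integral affine as a map to $\Gamma^{(d)}$, in the sense of \cite{Ami13}: one can cut $\Gamma$ into finitely many segments, on each of which the points of $D_P$ move with constant rational speeds.
\item For all $P,Q\in\Gamma$,
\[(2r-d)\,\res(P,Q)\ \le\ \delta(D_P,D_Q)\ \le\ d\,\res(P,Q).\]
\item Either $\Red$ is faithful, or there is an effective divisor $Z$ of degree two such that
\[r\bigl(M(-aZ)\bigr)\ge r-a\qquad\text{for all }a=0,1,\dots,r.\]
In particular, $\Red$ is faithful if $d<2r$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) For $M=R(D)$, part (1) gives \cite[Theorem 3]{Ami13}. This part is close to results in \cite{Luo18,AG22}, and we include a short proof for completeness. The new assertions are (2) and (3).

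(b) Both constants in (2) are attained in every genus. Let $\Gamma$ consist of $g+1$ edges of length one between $P$ and $Q$, so that $\res(P,Q)=1/(g+1)$, and take $M=R(D)$. For $D=(2g+1)(P)+g(Q)$ and for $D=(g+1)(P)$, we have $D_P=D$ and $D_Q=D+(g+1)\bigl((Q)-(P)\bigr)$, whence $\delta(D_P,D_Q)=1$. In the first case $2r(D)-d=g+1$, and in the second $d=g+1$.

(c) Without finite generation, the map to $\Gamma^{(d)}$ need not be piecewise affine. On $\Gamma=[0,3]$ with $D=2(3)$, let $M$ be the smallest linear system containing the functions
\[h_t(x)=\max(x-t,0)+\max(x-3+t^2/2,0),\qquad t\in[0,1].\]
For $t,P\in[0,1]$, the function $h_t-h_P$ is maximal at $P$. Hence $f_P=h_P$, and $D_P=(P)+(3-P^2/2)$ describes an arc of a parabola.
\end{remark}

The proof of (3) rests on a notion of fiber of $\Red$ with multiplicities.

\begin{definition}
Let $U$ be a finite non-empty set of tangent directions of $\Gamma$. For $u\in U$, let $P_u$ be its base point and $m_u$ a positive integer. The divisor $Z=\sum_{u\in U}m_u(P_u)$ is \emph{collapsed} by $M$ if for all $f,h\in M$:
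\begin{itemize}
\item[(i)] $f-h$ is constant on $\supp(Z)$;
\item[(ii)] for each $P\in\supp(Z)$, the vector $\bigl(\partial_u(f-h)\bigr)_{u\in U\cap T_P}$ is an integer multiple of $(m_u)_{u\in U\cap T_P}$.
\end{itemize}
\end{definition}

These conditions do not involve $D$, and they pass to subsets of $M$. So a divisor collapsed by $M$ is collapsed by every non-empty $M(-E)$.

\begin{lemma}\label{lem:criterion}
If $M$ collapses no divisor of degree at least two, then $\Red$ is faithful.
\end{lemma}

\begin{proof}
Fix $P\in\Gamma$. For $u\in T_P$, the integers $\partial_u(f-h)$, with $f,h\in M$, generate $\Z$. Otherwise they would all be divisible by some $m\ge2$, and $m(P)$ would be collapsed. For distinct $u,w\in T_P$, there are $f,h\in M$ with $\partial_u(f-h)\ne\partial_w(f-h)$. Otherwise $2(P)$ would be collapsed, with $U=\{u,w\}$. Hence there is a finite family $\F_P$ for which the vectors $\partial_u\phi_{\F_P}$, $u\in T_P$, are primitive and pairwise distinct. They span distinct rays, so $\phi_{\F_P}$ is injective, with primitive slope vectors, on an open neighborhood $W_P$ of $P$.

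Cover $\Gamma$ by finitely many of the sets $W_P$. The complement $Y$ in $\Gamma\times\Gamma$ of the corresponding sets $W_P\times W_P$ is compact and does not meet the diagonal. For $(Q,Q')\in Y$, the divisor $(Q)+(Q')$ is not collapsed. With one direction of weight one at each point, condition (ii) is automatic. So some $f-h$ takes different values at $Q$ and $Q'$. This is an open condition on $(Q,Q')$, and finitely many pairs $f,h$ suffice for all of $Y$. These pairs, together with the chosen families $\F_P$, form the required family.
\end{proof}

\begin{lemma}\label{lem:twoslopes}
Let $N\subset R(D')$ be a linear system of positive rank. For every $Q\in\Gamma$ and $u\in T_Q$, the elements of $N$ take at least two different slopes along $u$.
\end{lemma}

\begin{proof}
Identify a short segment from $Q$ in the direction $u$ with $[0,\epsilon]$, so that $(0,\epsilon]$ contains no branching point and no point of $\supp(D')$. All elements of $N$ are convex on this segment. Suppose that they all have slope $b$ along $u$. For $0<t<\epsilon$, choose $h_t\in N$ with $h_t(0)=0$ and $D'+\div(h_t)\ge(t)$. The slopes of $h_t$ are at least $b$ before $t$ and at least $b+1$ after $t$. Thus $h_t(x)\ge(b+1)x-t$ on $[0,\epsilon]$. By compactness, the $h_t$ have a limit point $h\in N$ as $t\to0$. Then $h(0)=0$ and $h(x)\ge(b+1)x$, so $\partial_uh\ge b+1$, a contradiction.
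\end{proof}

The next proposition is the key step: a collapsed divisor imposes at most one condition, whatever its degree. For a fiber without multiplicities and $a=r$, it reduces to the count of coefficients used in \cite[Section 3]{Ami13}.

\begin{proposition}\label{prop:fiber}
If $M$ has rank at least $r$ and collapses $Z$, then $r(M(-aZ))\ge r-a$ for all $0\le a\le r$. In particular, $r\deg(Z)\le d$.
\end{proposition}

\begin{proof}
Since $M(-Z)$ again collapses $Z$, it suffices by induction to treat $a=1$, with $r\ge1$. Let $E$ be effective of degree $r-1$, and put $D'=D-E$ and $N=M(-E)$. Then $N$ has positive rank and collapses $Z$. We have to show that $N(-Z)\ne\emptyset$.

Choose $P\in\supp(Z)$, and let $f$ be the largest element of $N$ vanishing at $P$. For every $h\in N$, the function $h-f$ is maximal at $P$. By (i), it is maximal at every point of $\supp(Z)$.

Fix $Q\in\supp(Z)$ and $u\in U\cap T_Q$. By Lemma~\ref{lem:twoslopes}, there is $h\in N$ with $\partial_u(f-h)\neq0$. All the slopes $\partial_w(f-h)$, $w\in T_Q$, are non-negative. By (ii), there is therefore an integer $k\ge1$ with $\partial_w(f-h)=km_w$ for all $w\in U\cap T_Q$. As in \eqref{eq:coeff},
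\[\bigl(D'+\div(f)\bigr)(Q)=\bigl(D'+\div(h)\bigr)(Q)+\sum_{w\in T_Q}\partial_w(f-h)\ \ge\sum_{w\in U\cap T_Q}m_w=Z(Q).\]
This holds for all $Q\in\supp(Z)$, so $f\in N(-Z)$. Finally, the case $a=r$ gives $|D-rZ|\ne\emptyset$, whence $r\deg(Z)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (3). If $\Red$ is not faithful, Lemma~\ref{lem:criterion} provides a collapsed divisor $Z'$ of degree at least two. Choose an effective $Z\le Z'$ of degree two. By Proposition~\ref{prop:fiber},
\[r(M(-aZ))\ge r(M(-aZ'))\ge r-a\qquad(0\le a\le r).\]
For $a=r$, this forces $d\ge2r$.

\medskip
For (2), let $h=f_P-f_Q$, so that $\div(h)=D_P-D_Q$. By Lemma~\ref{lem:reduced}, $h$ is maximal at $Q$ and minimal at $P$. Let $j$ be the function which defines $\rho=\res(P,Q)$. Integrating by parts twice gives
\[\delta(D_P,D_Q)=h(Q)-h(P)=\sum_{x}h(x)\,\div(j)(x)=\sum_xj(x)D_P(x)-\sum_xj(x)D_Q(x).\]
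We have $0\le j\le\rho$, and both divisors are effective of degree $d$. Since $j(P)=\rho$ and $D_P(P)\ge r$, the first sum on the right lies in $[r\rho,d\rho]$. Since $j(Q)=0$ and $D_Q(Q)\ge r$, the second lies in $[0,(d-r)\rho]$. This proves (2). In particular, $\Red$ is continuous.

\medskip
The first assertion of (1) is \eqref{eq:phi}. Suppose that $h_0,\dots,h_N$ generate $M$. A combination $\max_i(c_i+h_i)$ which vanishes at $P$ has $c_i\le-h_i(P)$, so
\[f_P(Q)=\max_i\bigl(h_i(Q)-h_i(P)\bigr).\]
Choose a model of $\Gamma$ without loops such that $D$ is supported on the vertices and all $h_i$ are affine on the edges. Let $e,e'$ be edges, with length coordinates $x,y$. On $e\times e'$, the function $f_x(y)$ is the maximum of finitely many functions $c+ax+by$ with $a,b\in\Z$. Its domains of linearity subdivide this rectangle into finitely many convex polygons, whose sides have rational directions. Cut $e$ at the $x$-coordinates of the vertices of these subdivisions, for all $e'$. When $x$ runs through one of the remaining open intervals, the points of $D_x$ in the interior of $e'$ follow sides of the subdivision, with constant multiplicities. The slopes of $f_x$ at the ends of $e'$ stay constant, and hence so do the coefficients of $D_x$ at the vertices. By continuity, this description extends to the closed intervals.
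\end{proof}

\section{Special Divisors and Canonical Embeddings}\label{sec:special}

The second alternative in Theorem~\ref{thm:main}(3) produces special divisors on $\Gamma$. It is therefore excluded on tropical curves which have few of them.

\begin{corollary}\label{cor:criteria}
Let $M$ be a linear system of degree $d$ and rank at least $r\ge1$ on a tropical curve $\Gamma$ of genus $g$. Then $\Red$ is faithful in each of the following cases:
\begin{enumerate}
\item $d<2r$;
\item $d<2r-2+\gon(\Gamma)$;
\item $\Gamma$ is Brill--Noether general and $r=d-g\ge\lfloor\sqrt{4g+1}\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\Red$ is not faithful, and let $Z$ be given by Theorem~\ref{thm:main}. For $0\le a\le r$, the divisor $D-aZ$ has degree $d-2a$ and rank at least $r-a$. Taking $a=r$ contradicts (1), and taking $a=r-1$ contradicts (2).

In case (3), Brill--Noether generality gives $(r+1-a)\,a\le g$ for all $0\le a\le r$. For $a=\lfloor(r+1)/2\rfloor$, this reads $\lfloor(r+1)^2/4\rfloor\le g$. A square is congruent to $0$ or $1$ modulo $4$, so $(r+1)^2\le4g+1$. This contradicts $r\ge\lfloor\sqrt{4g+1}\rfloor$.
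\end{proof}

\subsection{Canonical systems}
Let $K=\sum_P(|T_P|-2)(P)$ be the canonical divisor, which has degree $2g-2$ and rank $g-1$. The tropical curves for which $\Red:\Gamma\to|K|$ is not injective form a small part of the hyperelliptic ones \cite[Section 3.1]{Ami13}. When all subsystems of full rank are taken into account, one recovers exactly the classical dichotomy.

\begin{theorem}\label{thm:canonical}
Let $\Gamma$ have genus $g\ge2$. The map $\Red$ is faithful for every linear system $M\subset R(K)$ of rank $g-1$ if and only if $\Gamma$ is not hyperelliptic.
\end{theorem}

\begin{proof}
If $\Gamma$ is not hyperelliptic, then $\gon(\Gamma)\ge3$, and Corollary~\ref{cor:criteria}(2) applies.

Conversely, let $H$ be a divisor of degree two and positive rank. Take two distinct points $P,P'$, close to each other, in the interior of an edge which is not a bridge. The function which defines $\res(P,P')$ has, between these points, a slope of absolute value strictly between $1/2$ and $1$. Hence $2(P)$ and $2(P')$ are not linearly equivalent. After exchanging the two points if necessary, we get $H_P=(P)+(Q)$ with $Q\ne P$. This divisor is also $Q$-reduced. Indeed, a set $X$ violating the definition would have exactly one outgoing direction, based at $P$, and the edge through $P$ would be a bridge. So $H_P=H_Q$. By Lemma~\ref{lem:reduced}, the number $h(P)-h(Q)$ is then the same for all $h\in R(H)$.

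Let $M\subset R((g-1)H)$ be the smallest linear system containing all the sums $h_1+\dots+h_{g-1}$ with $h_i\in R(H)$. It has rank at least $g-1$, since each summand can be made to pass through a prescribed point. The number $f(P)-f(Q)$ is the same for all $f\in M$, so no map $\phi_\F$ is injective. By the Riemann--Roch theorem \cite{GK08}, $(g-1)H\sim K$. Adding a fixed rational function thus carries $M$ to a linear system of rank $g-1$ in $R(K)$.
\end{proof}

\section{Application: Faithful Tropicalizations of Algebraic Curves}\label{sec:alg}

\subsection{Skeleta}
Let $\K$ be an algebraically closed field, complete for a non-trivial non-Archimedean absolute value, of arbitrary characteristic and residue characteristic. All curves over $\K$ are smooth, projective and connected. We refer to \cite{BPR13} for the structure of the Berkovich analytification $C^\an$ of such a curve $C$.

A semistable model of $C$ defines a compact skeleton $\Gamma\subset C^\an$ and a retraction $\tau:C^\an\to\Gamma$. The preimage of an open edge is an open annulus, and $\tau(C(\K))$ is dense in $\Gamma$. For a non-zero rational function $s$ on $C$, the restriction of $\log|s|$ to $\Gamma$ is a rational function, and the slope formula says that
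\begin{equation}\label{eq:slope}
\div\bigl(\log|s|\bigr)=\tau_*\div(s).
\end{equation}

As in \cite{KY21}, a \emph{skeleton} $\Sigma$ is allowed to have ends. It is the union of a compact skeleton $\Gamma$, its \emph{compact part}, and of finitely many half-lines which converge to points of $C(\K)$. Let $L$ be a line bundle on $C$. A subspace $V\subset H^0(C,L)$ \emph{faithfully tropicalizes} $\Sigma$ if there are non-zero $s_0,\dots,s_N\in V$ such that
\[\bigl(\log|s_1/s_0|,\dots,\log|s_N/s_0|\bigr):\Sigma\to\R^N\]
is a homeomorphism onto its image and has primitive slope vectors. When $V=H^0(C,L)$, we say that $L$ faithfully tropicalizes $\Sigma$.

\begin{theorem}\label{thm:alg}
Let $C$ be a curve of genus $g$ over $\K$, let $\Sigma$ be a skeleton with compact part $\Gamma$, and let $L$ be a line bundle of degree $d$. Then $L$ faithfully tropicalizes $\Sigma$ in each of the following cases:
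\begin{enumerate}
\item $d\ge2g+1$;
\item $\gon(\Gamma)\ge3$, and $L$ is the canonical bundle or has degree $2g$;
\item $\Gamma$ is Brill--Noether general of genus $g$, and $d\ge g+\lfloor\sqrt{4g+1}\rfloor$.
\end{enumerate}
Moreover, a subspace $V\subset H^0(C,L)$ of dimension $r+1\ge2$ faithfully tropicalizes $\Sigma$ whenever $d<2r$ or $d<2r-2+\gon(\Gamma)$.
\end{theorem}

\begin{remark}
In genus three, Hahn, Markwig, Ren and Tyomkin \cite{HMRT18} construct, for each maximal tropical curve which is not the skeleton of a hyperelliptic curve, one quartic with this skeleton which is faithfully tropicalized by canonical sections. Case (2) assumes that the graph itself is not hyperelliptic. It then applies to every curve with this skeleton, in every genus.
\end{remark}

\subsection{From reduced divisors to sections}
Write $L=\O(\mathcal D)$, and view $V$ as a space of rational functions of dimension $r+1$. Let $I\subset\Sigma$ be a closed segment of positive length or a closed half-line. A basis $s_0,\dots,s_r$ of $V$ is \emph{adapted} to $I$ if the functions $\log|s_i|$ are affine on $I$ with pairwise distinct slopes. In that case
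\begin{equation}\label{eq:orth}
\Bigl|\sum_ic_is_i\Bigr|=\max_i|c_i|\,|s_i|\quad\text{on }I,\qquad\text{for all }c_0,\dots,c_r\in\K.
\end{equation}
Indeed, the non-zero terms have distinct absolute values outside a finite subset of $I$, and both sides are continuous. The following lemma is a form of the known fact that $V$ has exactly $r+1$ slopes in each direction \cite{Ami14,AG22,JP22}.

\begin{lemma}\label{lem:adapted}
The skeleton $\Sigma$ is a finite union of closed segments and half-lines, each of which admits an adapted basis.
\end{lemma}

\begin{proof}
Let $u$ be a tangent direction of $\Sigma$ at a point $P$. Choose a compact skeleton in $\Sigma$ which is a neighborhood of $P$, and add the retractions of the points of $\mathcal D$ to its vertices. Then $u$ points into an open edge $e$. Let $t$ be a coordinate on the annulus $\tau^{-1}(e)$ such that $x=\log|t|$ increases along $u$. Every $s\in V$ has a Laurent expansion $\sum a_n(s)t^n$ on this annulus, and $\log|s|=\max_n(\log|a_n(s)|+nx)$ on $e$. So if $\log|s|$ has slope $n$ along $u$, then $a_n(s)\ne0$.

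Choose a non-zero $s_0\in V$, and let $n_0$ be its slope along $u$. The linear form $a_{n_0}$ does not vanish at $s_0$, and no non-zero element of its kernel has slope $n_0$. Repeating the argument in this kernel, we obtain a basis with distinct slopes along $u$. It is adapted to a short segment from $P$ in the direction $u$.

For an end which converges to $p\in C(\K)$, a basis with distinct orders at $p$ is adapted to a terminal half-line. What remains of $\Sigma$ after removing these half-lines is relatively compact. Each of its points has a neighborhood which is a finite union of segments as above, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Enlarging $\Sigma$, we may assume that $\Gamma$ is not a point. By Riemann--Roch, the space $V=H^0(C,L)$ satisfies $d<2r$ in case (1) and $d=2r$ in case (2). So these two cases follow from the last assertion. In case (3), we choose a subspace $V$ with $r=d-g$. In all cases, $(\Gamma,d,r)$ satisfies one of the conditions of Corollary~\ref{cor:criteria}.

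Let $\Gamma'$ be a compact skeleton with $\Gamma\subset\Gamma'\subset\Sigma$, and $\tau$ its retraction. The retraction $\Gamma'\to\Gamma$ contracts segments ending in leaves. It preserves the genus and the degrees of divisors, and does not decrease their ranks. So $(\Gamma',d,r)$ satisfies the same condition.

Put $D=\tau_*\mathcal D$. By \eqref{eq:slope}, the functions $\log|s|$, for $s\in V\setminus\{0\}$, belong to $R(D)$. Let $M_{\Gamma'}$ be the smallest linear system on $\Gamma'$ which contains them. It has rank at least $r$, by Baker's specialization argument \cite{Bak08}. Namely, for every effective divisor $\mathcal E$ of degree $r$ on $C$, some non-zero $s\in V$ satisfies $\mathcal D+\div(s)\ge\mathcal E$, so that $M_{\Gamma'}(-\tau_*\mathcal E)\ne\emptyset$. The divisors $\tau_*\mathcal E$ are dense among the effective divisors of degree $r$, and the condition is closed. By Corollary~\ref{cor:criteria}, the reduced divisor map of $M_{\Gamma'}$ is faithful.

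Now cover $\Sigma$ as in Lemma~\ref{lem:adapted}. Let $B$ be the union of the adapted bases, and $\phi:\Sigma\to\R^N$ the map defined by $B$. We check that $\phi$ is a faithful tropicalization.

Let $I$ be a member of the covering, and $b_0,\dots,b_r$ the slopes of its adapted basis. Choose $\Gamma'$ containing a segment $J\subset I$ of positive length. By \eqref{eq:orth}, every $\log|s|$ is convex on $J$, with slopes among the $b_i$. This property is stable under maxima, addition of constants and uniform limits, so it holds for all elements of $M_{\Gamma'}$. Since $\Red$ is faithful, the differences $b_i-b_j$ generate $\Z$. Hence all slope vectors of $\phi$ on $I$ are primitive.

Next, let $x\in I$ and $y\in I'$ be points of two members of the covering, with $\phi(x)=\phi(y)$. There is $c>0$ such that $|s(x)|=c\,|s(y)|$ for all $s\in B$. Expand an arbitrary $s\in V$ as $\sum c_is_i$ in the basis adapted to $I$. By \eqref{eq:orth},
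\[c\,|s(y)|\le\max_i|c_i|\,c\,|s_i(y)|=\max_i|c_i|\,|s_i(x)|=|s(x)|.\]
The basis adapted to $I'$ gives the opposite inequality. For $\Gamma'$ containing $x$ and $y$, it follows that $f(x)-f(y)=\log c$ for all $f\in M_{\Gamma'}$. Since $\Red$ is faithful, $x=y$.

Finally, $\phi$ is eventually affine and non-constant on each end, so it is proper. Being continuous and injective, it is a homeomorphism onto its image.
\end{proof}

\section{Optimality of the Degree Bounds}\label{sec:sharp}

For $g\le2$, the bounds in cases (1) and (3) of Theorem~\ref{thm:alg} coincide, and the bound in case (1) is optimal by \cite[Theorem 1.5]{KY21}. We now treat all $g\ge2$, over any field $\K$ as above.

\begin{theorem}\label{thm:sharp}
Let $g\ge2$.
\begin{enumerate}
\item There is a curve of genus $g$ with a line bundle of degree $2g$ which faithfully tropicalizes no skeleton.
\item There is a curve of genus $g$, whose minimal skeleton is Brill--Noether general of genus $g$, with a line bundle of degree $g+\lfloor\sqrt{4g+1}\rfloor-1$ which faithfully tropicalizes no skeleton.
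\end{enumerate}
\end{theorem}

Both examples come from one gluing construction, which makes all slopes even at a point of a bridge. It is an analytic version of smoothing a limit linear series in the sense of Eisenbud and Harris \cite{EH86}.

\begin{proposition}\label{prop:gluing}
For $i=1,2$, let $C_i$ be a curve of genus $g_i\ge1$ with minimal skeleton $\Gamma_i$, and let $p_i\in C_i(\K)$ retract to $w_i\in\Gamma_i$. Let $L_i$ be a line bundle of degree $g_i+k_i$ whose non-zero sections vanish at $p_i$ exactly to the orders $0,2,\dots,2k_i$. Then there is a curve $C$ of genus $g_1+g_2$, whose minimal skeleton consists of $\Gamma_1$, $\Gamma_2$ and a bridge from $w_1$ to $w_2$, and a line bundle of degree $g_1+g_2+k_1+k_2$ on $C$ which faithfully tropicalizes no skeleton.
\end{proposition}

\begin{proof}
Fix $q\in\K$ with $0<|q|<1$. We first work on one of the two curves, and omit the index $i$.

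Write $L=\O(\mathcal D)$ with $p\notin\supp(\mathcal D)$, and let $A=H^0(C\setminus\{p\},\O(\mathcal D))$. Since $h^0(L)=k+1$, the bundle $L$ is non-special. The orders at $p$ of the non-zero elements of $A$ therefore form the set
\[S=\Z_{\le0}\cup\{2,4,\dots,2k\}.\]
Let $\varphi$ be a rational function whose only pole is $p$, of order $\mu\geq1$. Choose $\sigma_n\in A$ of order $n$ for the finitely many $n\in S$ with $n>-\mu$, and define recursively $\sigma_{n-\mu}=\varphi\sigma_n$ for $n\le0$. The $\sigma_n$, $n\in S$, form a basis of $A$.

Let $\Delta=\{|z|\le1\}$ be a closed disc in $C^\an$ with $z(p)=0$, disjoint from $\Gamma$ and from $\supp(\mathcal D)$. We take it so small that $z^\mu\varphi$ and the finitely many $z^{-n}\sigma_n$ with $n>-\mu$ are units on $\Delta$. Then all the $z^{-n}\sigma_n$ are units. After multiplying these functions by constants, we have on $\Delta$
\begin{equation}\label{eq:sigma}
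|\varphi|=|z|^{-\mu},\qquad\sigma_n=z^n\Bigl(1+\sum_{j\ge1}c_{n,j}z^j\Bigr)\quad\text{with }|c_{n,j}|<1\qquad(n\in S).
\end{equation}

Let $X$ be the complement in $C^\an$ of the open disc $\{|z|<|q|\}$. By the maximum principle, $|\varphi|\le1$ outside $\Delta$, so $X=\{|\varphi|\le|q|^{-\mu}\}$. The map $\varphi:C\setminus\{p\}\to\mathbb A^1$ is finite, hence
\[H^0(X,\O(\mathcal D))=A\otimes_{\K[\varphi]}\K\langle q^\mu\varphi\rangle,\]
and $A$ is dense in this space. Put $t=z/q$, and consider the circle $Y=\{|t|=1\}\subset X$, whose ring of functions is $\K\langle t,t^{-1}\rangle$. By \eqref{eq:sigma}, the function $q^{-n}\sigma_n$ has norm one on $Y$, and its reduction is $t^n$. In particular, these functions are orthonormal on $Y$. Approximating a section over $X$ by a finite linear combination of them, we obtain:
\begin{itemize}
\item[$(*)$] If $s\in H^0(X,\O(\mathcal D))$ has norm one on $Y$, then its reduction is a Laurent polynomial in $t$ with all its exponents in $S$.
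\end{itemize}

We now restore the indices. Remove from $C_i^\an$ the closed disc $\{|z_i|\le|q|^2\}$, and glue the two remaining spaces along the annuli $\{|q|^2<|z_i|<1\}$ by $z_1z_2=q^2$. The result is a smooth, proper and connected analytic curve, hence the analytification of a projective curve $C$ \cite{FM86}. It is the union of $X_1$ and $X_2$, which meet in a circle $Y$ on which $t_1t_2=1$.

The remaining parts of the two paths from $w_i$ to $p_i$ glue to a bridge from $w_1$ to $w_2$. It passes through the Gauss point $y$ of $Y$. The complement in $C^\an$ of $\Gamma_1$, $\Gamma_2$ and the bridge is a disjoint union of open discs. So this graph is a skeleton, and $C$ has genus $g_1+g_2$. Both sides of the bridge have positive genus, so this skeleton is the minimal one, and every skeleton contains it.

Consider the line bundle $\O(\mathcal D_1+\mathcal D_2)$ on $C$, which has the required degree. Let $s$ be a non-zero section, scaled to have norm one on $Y$. Apply $(*)$ on $X_1$ and on $X_2$. The exponents of $t_1$ in the reduction of $s$ lie in
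\[S_1\cap(-S_2)=\{-2k_2,\dots,-2,0,2,\dots,2k_1\}.\]
The slope of $\log|s|$ at $y$, in the direction of increasing $|t_1|$, is the largest of these exponents. It is therefore even. So for every finite family of sections, the slope vector in this direction is divisible by two, and is not primitive.
\end{proof}

For the second example we need two results of Pflueger. Fix $\ell>0$ in the value group $\log|\K^\times|$. For $1\le\gamma\le g$, consider a chain of $\gamma$ loops. Each loop consists of two arcs of lengths $\ell$ and $g\ell$ between an entry point and an exit point, and a bridge joins the exit point of each loop to the entry point of the next. All lengths are taken in the value group. In the terminology of \cite{Pfl17}, every torsion order equals $g+1$. Then the following hold.
\begin{itemize}
\item The chain is Brill--Noether general \cite[Theorem 1.1]{Pfl17}.
\item Let $C'$ be a curve of genus $\gamma$ whose minimal skeleton is this chain, and let $p\in C'(\K)$ retract to the exit point of the last loop. Fix a degree $d$. For a partition $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$, let $W^\lambda$ be the locus of line bundles $L$ of degree $d$ such that
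\[h^0\bigl(L((\gamma-d+j-\lambda_j)\,p)\bigr)\ge j+1\qquad\text{for all }j\ge0.\]
Then $W^\lambda$ is non-empty of dimension $\gamma-|\lambda|$ if $|\lambda|\le\gamma$, and is empty otherwise \cite[Theorem 1.13]{Pfl17}.
\end{itemize}
Such curves $C'$ exist, since every metric graph with edge lengths in the value group is the skeleton of a totally degenerate curve \cite{ABBR15}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (1), write $g=g_1+g_2$ with $g_i\ge1$. Let $C_i$ be a separable double cover of $\mathbb P^1$ of genus $g_i$, and $p_i$ a ramification point. The sections of $L_i=\O(2g_ip_i)$ vanish at $p_i$ to the orders $0,2,\dots,2g_i$. Proposition~\ref{prop:gluing} applies with $k_i=g_i$.

For (2), put $n=\lfloor\sqrt{4g+1}\rfloor-1\ge2$, $k_1=\lfloor n/2\rfloor$ and $k_2=\lceil n/2\rceil$. Then
\[\binom{k_1+1}2+\binom{k_2+1}2=\Bigl\lfloor\frac{(n+1)^2}4\Bigr\rfloor\le g.\]
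So we can write $g=g_1+g_2$ with $g_i\ge\binom{k_i+1}2\ge1$. Let $(C_i,p_i)$ be a pointed curve as above, with $\gamma=g_i$. Take $d=g_i+k_i$ and $\lambda=(k_i,k_i-1,\dots,1)$. The locus $W^\lambda$ is non-empty. It is not covered by the loci $W^{\lambda'}$ with $\lambda'\supsetneq\lambda$, since only finitely many of these are non-empty and they have smaller dimension. Choose $L_i\in W^\lambda$ outside all of them. Then $h^0(L_i(mp_i))$ increases exactly at the integers $m=j-k_i-\lambda_j$, that is, at
\[m=-2k_i,\ -2k_i+2,\ \dots,\ -2,\ 0,\ 1,\ 2,\ \dots\]
Hence the sections of $L_i$ vanish at $p_i$ exactly to the orders $0,2,\dots,2k_i$.

Proposition~\ref{prop:gluing} gives a curve of genus $g$ with a line bundle of degree $g+n$ which faithfully tropicalizes no skeleton. Its minimal skeleton is a chain of $g$ loops of the kind described above, and is therefore Brill--Noether general.
\end{proof}

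\end{document}
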